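\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ord{\mathcal{O}}
\newcommand\ordC{\mathcal{L}}
\newcommand\W{\mathcal{W}}
\newcommand\la{\lambda}
\newcommand\bk{\mathbf{k}}
\newcommand\bh{\mathbf{h}}
\newcommand\Sop{\mathsf{S}}
\newcommand\Top{\mathsf{T}}
\newcommand\Emph[1]{\textbf{#1}}
\DeclareMathOperator{\dd}{dd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Marked order polytopes by summation]{Marked order polytopes, monotone
triangles, and partial colorings by summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jochemko and Sanyal showed that the number of order preserving integer
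extensions of a map $\la$, given on part of a finite poset, is a piecewise
polynomial in $\la$ whose value at $-\la$ counts strict extensions up to sign.
We prove both statements by one short induction, in which one more element is
marked and its value is summed out. No subdivision of the marked order
polytope, M\"obius inversion, or Ehrhart theory is used. The same telescoping
sum gives a short proof of the Fischer--Riegler reciprocity for monotone
triangles, and we also recover the reciprocity for partial graph colorings.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ from a finite poset $P$ to $\R$ is \Emph{order preserving} if
$p \prec q$ implies $\phi(p) \le \phi(q)$. By a theorem of
Stanley~\cite{stanley70}, such maps with values in $[n] = \{1,\dots,n\}$ are
counted by a polynomial in $n$. Up to sign, the value of this polynomial at
$-n$ counts the maps for which all of the inequalities are strict.

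Now prescribe some of the values. Throughout, $A \subseteq P$ is an induced
subposet containing $\min(P) \cup \max(P)$, a \Emph{marking} is an order
preserving map $\la : A \to \Z$, and an \Emph{extension} of $\la$ is an order
preserving map $P \to \R$ that restricts to $\la$. The extensions form the
\Emph{marked order polytope} $\ord_{P,A}(\la)$ of Ardila, Bliem, and
Salazar~\cite{ABS}. The main theorem of Jochemko and
Sanyal~\cite[Thms.~2.6 and~2.12]{JS} says that
\[
    \Omega_{P,A}(\la) \ = \ |\ord_{P,A}(\la) \cap \Z^P|
\]
is a polynomial in $\la$ once the relative order of the values of $\la$ is
fixed, and that Stanley's reciprocity persists. Their proof cuts the polytope
into products of simplices, applies M\"obius inversion to the cells, and then
appeals to Ehrhart--Macdonald reciprocity.

In Section~\ref{sec:mop} we prove the whole theorem by induction on
$|P \setminus A|$. Sorting extensions by their value at one unmarked element
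expresses both the ordinary and the strict count through the counts for a
larger marked set. The two recursions differ exactly as a sum over a
polynomial differs from the same sum with negated bounds. This behavior of
sums is classical. Fischer~\cite{fischer05} applied it to Gelfand--Tsetlin
patterns, and Sam and Woods~\cite{SW} based a proof of Ehrhart--Macdonald
reciprocity on it; these are the closest precedents for our argument. What we
add is the observation that, for an arbitrary marked poset, nothing further is
needed, provided that the induction runs over all marked sets and allows ties
among the marked values.

Section~\ref{sec:MT} concerns the reciprocity of Fischer and Riegler~\cite{FR}
for \Emph{monotone triangles}. In~\cite{JS} it is derived from the M\"obius
function of a poset of faces of the Gelfand--Tsetlin polytope. We go back to
the row-by-row induction of~\cite{FR} and note that the weight of a row is a
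product over its values. This replaces the three lemmas of that proof by one
small table.

Finally, Section~\ref{sec:color} treats the extensions of partial graph
colorings studied by Herzberg and Murty~\cite{herzberg}. There we follow the
argument of~\cite{JS} in condensed form.

\section{Marked order polytopes}\label{sec:mop}

\subsection{Chambers and strict extensions}

Every linear extension $a_0,\dots,a_r$ of $A$ determines a closed
\Emph{chamber}
\[
    C \ = \ \{ \la \in \R^A \ : \ \la(a_0) \le \la(a_1) \le \dots \le
    \la(a_r) \}.
\]
The chambers cover the \Emph{order cone} $\ordC(A)$ of all order preserving
maps $A \to \R$. Together with their faces they are the cells of its canonical
subdivision; cf.~\cite{stanley86}.

Fix a marking $\la$. We call an interval $[a,b]$ of $P$ \Emph{flat} if
$a \preceq b$ belong to $A$ and $\la(a) = \la(b)$; here $a = b$ is allowed. An
element of $P$ is \Emph{free} if it lies in no flat interval. As in~\cite{JS},
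an extension $\phi$ is \Emph{strict} if $\phi(p) < \phi(q)$ for all
$p \prec q$ that do not lie in a common flat interval. We put
\[
    \Omega^*_{P,A}(\la) \ = \ (-1)^{\dim \ord_{P,A}(\la)} \cdot
    \#\{ \text{strict extensions } P \to \Z \text{ of } \la \}.
\]
For $p \in P$, the bounds imposed by the marking are
\[
    \ell(p) \ = \ \max\{ \la(a) : a \in A,\ a \preceq p \}
    \qquad\text{and}\qquad
    u(p) \ = \ \min\{ \la(b) : b \in A,\ b \succeq p \}.
\]
They determine the sign in $\Omega^*_{P,A}$, as recorded
in~\cite[Cor.~2.4]{JS}. We include a direct proof.

\begin{lem}\label{lem:dim}
    The dimension of $\ord_{P,A}(\la)$ is the number of free elements.
\end{lem}
\begin{proof}
    Both $\ell$ and $u$ are extensions, every extension lies between them, and
    $\ell(p) < u(p)$ if and only if $p$ is free. So only the free coordinates
    can vary. Conversely, change $\ell$ into $u$ one coordinate at a time,
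    going down a linear extension of $P$. Every map on the way is an
    extension, and there is a nonzero step in each free coordinate direction.
\end{proof}

\subsection{Marking one more element}

Let $p \in P \setminus A$ and $B = A \cup \{p\}$. For an integer $t$ with
$\ell(p) \le t \le u(p)$, let $\la_t$ be the marking of $B$ that agrees with
$\la$ on $A$ and sends $p$ to $t$.

\begin{lem}\label{lem:slice}
    With $\ell = \ell(p)$ and $u = u(p)$, we have
    \begin{align}
        \Omega_{P,A}(\la) \ &= \ \Omega_{P,B}(\la_\ell) \ + \
        \sum_{\ell < t \le u} \Omega_{P,B}(\la_t), \label{eqn:weak}\\
        \Omega^*_{P,A}(\la) \ &= \ \Omega^*_{P,B}(\la_\ell) \ - \
        \sum_{\ell \le t < u} \Omega^*_{P,B}(\la_t). \label{eqn:strict}
    \end{align}
\end{lem}
\begin{proof}
    Equation~\eqref{eqn:weak} sorts the extensions by their value at $p$.
    For~\eqref{eqn:strict}, choose $a,b \in A$ with $a \prec p \prec b$,
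    $\la(a) = \ell$, and $\la(b) = u$. Intervals that are flat for $\la$ stay
    flat for $\la_t$, and any new flat interval has $p$ as an endpoint.

    Suppose that $\ell = u$. Replacing a lower endpoint $p$ by $a$ and an
    upper endpoint $p$ by $b$ shows that every new flat interval lies in an
    old one. Hence $\la$ and $\la_\ell$ have the same free elements and the
    same strict extensions. This is~\eqref{eqn:strict}, as the sum is empty.

    Suppose that $\ell < u$. Then $p$ is free, so every strict extension
    $\phi$ of $\la$ has $\ell < \phi(p) < u$. For $\ell < t < u$, no element
    of $A$ comparable to $p$ has the value $t$, so the only new flat interval
    is $\{p\}$. Thus $\la_t$ has one free element fewer than $\la$, and its
    strict extensions are those of $\la$ with $\phi(p) = t$. By
    Lemma~\ref{lem:dim} we get
    $\Omega^*_{P,A}(\la) = -\sum_{\ell < t < u} \Omega^*_{P,B}(\la_t)$, which
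    is~\eqref{eqn:strict}.
\end{proof}

\subsection{Polynomiality and reciprocity}

Let $g(t)$ be a polynomial over $\Q$, possibly involving further variables.
Expanding $g$ in the basis $\binom{t}{d}$ and using Pascal's rule, we find a
polynomial $G$ with $G(t) - G(t-1) = g(t)$. Then
$\Sop_y^z\, g := G(z) - G(y)$ is a polynomial in $y$, $z$, and the further
variables. For integers $y \le z$, telescoping gives
\begin{equation}\label{eqn:sum}
    \Sop_y^z\, g \ = \ \sum_{y < t \le z} g(t)
    \qquad\text{and}\qquad
    \Sop_{-y}^{-z}\, g \ = \ -\sum_{y \le t < z} g(-t).
\end{equation}
These are the two kinds of sums in Lemma~\ref{lem:slice}.

\begin{thm}[{\cite[Thms.~2.6 and~2.12]{JS}}]\label{thm:main}
    Let $P$ be a finite poset and $\min(P) \cup \max(P) \subseteq A \subseteq
    P$. For every chamber $C$ of $\ordC(A)$ there is a polynomial $f$ with
    rational coefficients such that
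    \[
        f(\la) \ = \ \Omega_{P,A}(\la)
        \qquad\text{and}\qquad
        f(-\la) \ = \ \Omega^*_{P,A}(\la)
    \]
    for all $\la \in C \cap \Z^A$.
\end{thm}
\begin{proof}
    We use induction on $|P \setminus A|$. If $A = P$, then $\la$ is its own
    unique extension and is strict, so $f = 1$ will do.

    Otherwise pick $p \in P \setminus A$ and let $B = A \cup \{p\}$. In the
    linear extension $a_0,\dots,a_r$ that defines $C$, let $a_i$ be the last
    element below $p$ and $a_j$ the first element above $p$. Then $i < j$, and
    $\ell(p) = \la(a_i)$ and $u(p) = \la(a_j)$ for all $\la \in C \cap \Z^A$.
    For $i \le k < j$, inserting $p$ between $a_k$ and $a_{k+1}$ gives a
    linear extension of $B$. By induction there is a polynomial $g_k(x,t)$,
    where $x = (x_0,\dots,x_r)$, such that
    \[
        g_k(\la,t) \ = \ \Omega_{P,B}(\la_t)
        \qquad\text{and}\qquad
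        g_k(-\la,-t) \ = \ \Omega^*_{P,B}(\la_t)
    \]
    for all $\la \in C \cap \Z^A$ and all integers
    $\la(a_k) \le t \le \la(a_{k+1})$. Set
    \[
        f(x) \ = \ g_i(x,x_i) \ + \ \sum_{k=i}^{j-1}
        \Sop_{x_k}^{x_{k+1}}\, g_k(x,\cdot).
    \]
    The intervals $(\la(a_k),\la(a_{k+1})]$ partition $(\ell(p),u(p)]$, and
    the intervals $[\la(a_k),\la(a_{k+1}))$ partition $[\ell(p),u(p))$. So,
    by~\eqref{eqn:sum}, $f(\la)$ is the right-hand side of~\eqref{eqn:weak}
    and $f(-\la)$ is the right-hand side of~\eqref{eqn:strict}.
\end{proof}

Every cell of the canonical subdivision lies in a chamber, so $\Omega_{P,A}$
is a polynomial on each closed cell. In~\cite{JS}, the value
$\Omega_{P,A}(-\la)$ is defined by the polynomial of the smallest cell
containing $\la$. That polynomial agrees with $f$ at $n\la$ for all $n \ge 1$,
and hence at $-\la$. Thus Theorem~\ref{thm:main} contains both cited theorems,
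including the case of markings with ties.

There are also explicit formulas for $\Omega_{P,A}$. Sums over linear
extensions were given by Pitman and Stanley~\cite{PS} when $A$ is a chain and
by Stricker~\cite{stricker} for regular marked posets. Jochemko and
Menon~\cite[Prop.~2.1]{JM} give a sum of products of order polynomials; they
prove it in the interior of a chamber and rely on~\cite{JS} for the boundary.
For reciprocity the boundary is the delicate part, since the dimension and the
meaning of strictness can change there. Above, it costs only the case
$\ell = u$ of Lemma~\ref{lem:slice}.

One could also make the proof in~\cite{JS} self-contained by appending the
proof of Ehrhart--Macdonald reciprocity from~\cite{SW}. The latter first
reduces a polytope to pyramids by inclusion-exclusion over its faces, and it
needs quasi-polynomials even for lattice polytopes. Both steps disappear here,
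because a coordinate slice of a marked order polytope at integer height is
again a marked order polytope with an integral marking.

\begin{example}
    We revisit~\cite[Ex.~2.7]{JS}, where $a \prec p \prec q \prec c$,
    $b \prec q$, and $A = \{a,b,c\}$. On the chamber
    $\la(a) \le \la(b) \le \la(c)$, put $\mu = \la(b) - \la(a)$ and
    $\nu = \la(c) - \la(b)$. Marking $q$ with $t$ leaves $t - \la(a) + 1$
    choices at $p$, and summation over $t$ gives
    \[
        f(\la) = (\nu+1)\bigl(\mu + 1 + \tfrac{\nu}{2}\bigr), \qquad
        f(-\la) = (\nu-1)\bigl(\mu - 1 + \tfrac{\nu}{2}\bigr).
    \]
    If $\nu > 0$, then $p$ and $q$ are free and $f(-\la)$ is the number of
    strict extensions. If $\nu = 0 < \mu$, then only $p$ is free and
    $f(-\la) = -(\mu-1)$. If $\mu = \nu = 0$, then nothing is free and
    $f(-\la) = 1$.
\end{example}

\section{Monotone triangle reciprocity}\label{sec:MT}

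A row $\bh \in \Z^{n-1}$ \Emph{interlaces} $\bk \in \Z^n$ if
$k_1 \le h_1 \le k_2 \le \dots \le h_{n-1} \le k_n$. A \Emph{Gelfand--Tsetlin
pattern} consists of integer rows of lengths $1,2,\dots,n$, each interlacing
the next. It is a \Emph{monotone triangle} if all rows above the bottom row
increase strictly. For weakly increasing $\bk$, let $\alpha(n;\bk)$ count the
monotone triangles with bottom row $\bk$.

A \Emph{decreasing monotone triangle} is the negative of a Gelfand--Tsetlin
pattern in which
\begin{enumerate}
    \item[(D1)] no row contains a value more than twice, and
    \item[(D2)] no value occurs exactly once in each of two consecutive rows.
\end{enumerate}
Let $\W_n(-\bk)$ be the set of those with bottom row $-\bk$. For
$b \in \W_n(-\bk)$, let $\dd(b)$ count the pairs of equal neighbors in a row
of $b$ that lie in the bottom row or recur as a pair in the next row down.

\begin{thm}[{\cite{fischer06}, \cite[Thm.~1]{FR}}]\label{thm:MT}
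    For every $n \ge 1$ there is a polynomial $\alpha_n$ such that, for all
    weakly increasing $\bk \in \Z^n$,
    \[
        \alpha_n(\bk) \ = \ \alpha(n;\bk)
        \qquad\text{and}\qquad
        \alpha_n(-\bk) \ = \ (-1)^{\binom{n}{2}} \sum_{b \in \W_n(-\bk)}
        (-1)^{\dd(b)}.
    \]
\end{thm}

We need~\eqref{eqn:sum} for closed intervals. Put
$\Top_y^z\, g = g(y) + \Sop_y^z\, g$ and let $\delta$ be the Kronecker delta.
For integers $y \le z$ we have
\begin{equation}\label{eqn:closed}
    \Top_y^z\, g \ = \ \sum_{y \le t \le z} g(t)
    \qquad\text{and}\qquad
    \Top_{-y}^{-z}\, g \ = \ \sum_{y \le t \le z}
    (\delta_{t,y} + \delta_{t,z} - 1)\, g(-t).
\end{equation}
The inclusion-exclusion that opens the proof is known: it results from
iterating~\cite[(2.5)]{FR}; see also~\cite{fischer12}. The simplification lies
in the factorization that follows it.

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
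    We use induction on $n$, starting with $\alpha_1 = 1$. Let $n \ge 2$.
    Summing over all $\bh$ that interlace $\bk$, we have
    \[
        \alpha(n;\bk) \ = \ \sum_{\bh} \alpha(n-1;\bh) \prod_{j=1}^{n-2}
        (1 - \delta_{h_j,h_{j+1}}).
    \]
    Expand the product as a sum over subsets $J \subseteq [n-2]$. Three equal
    entries in $\bh$ force two equal entries in the row above, and then
    $\alpha(n-1;\bh) = 0$. So we keep only the sets $J$ without consecutive
    elements. For such a set, $h_j = h_{j+1} = k_{j+1}$ for $j \in J$, and
    each remaining $h_i$ runs independently from $k_i$ to $k_{i+1}$.
    Accordingly, let $\alpha_{n,J}(x_1,\dots,x_n)$ be the polynomial obtained
    from $\alpha_{n-1}(\bh)$ by substituting $h_j = h_{j+1} = x_{j+1}$ for
    $j \in J$ and applying $\Top_{x_i}^{x_{i+1}}$ in each remaining variable
    $h_i$. Set $\alpha_n = \sum_J (-1)^{|J|} \alpha_{n,J}$.
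    By~\eqref{eqn:closed}, we have $\alpha_n(\bk) = \alpha(n;\bk)$ and
    \begin{equation}\label{eqn:row}
        \alpha_n(-\bk) \ = \ \sum_{\bh} w(\bh)\, \alpha_{n-1}(-\bh), \qquad
        w(\bh) \ = \ \sum_J \ \prod_{j \in J} (-\delta_{h_j,h_{j+1}})
        \prod_{i \notin J \cup (J+1)} \varepsilon_i,
    \end{equation}
    where $\varepsilon_i = \delta_{h_i,k_i} + \delta_{h_i,k_{i+1}} - 1$ for
    $i \in [n-1]$.

    By induction and (D1), only rows $\bh$ without three equal entries
    contribute to~\eqref{eqn:row}. The equal pairs of such a row are disjoint,
    and $J$ may select any subset of them. Hence $w(\bh)$ is a product over
    the values $v$ of $\bh$. A single entry $v = h_i$ gives the factor
    $\varepsilon_i$, and a pair $v = h_i = h_{i+1}$ gives the factor
    $\varepsilon_i \varepsilon_{i+1} - 1$. If $v$ occurs $r$ times in $\bk$,
    then by interlacing these factors are $r-1$ and $\delta_{r,3} - 1$,
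    respectively.

    Let $b' \in \W_{n-1}(-\bh)$, and let $b$ arise from $b'$ by appending the
    row $-\bk$. The table lists all cases that interlacing allows for an
    integer $v$ occurring $s \le 2$ times in $\bh$ and $r$ times in $\bk$. Its
    last line is the contribution $e$ of the entries $-v$ to
    $\dd(b) - \dd(b')$.
    \[
    \begin{array}{c|c|rrr|rrr}
        s             & 0               &  1 & 1 & 1 &  2 &  2 & 2 \\
        r             & 0 \text{ or } 1 &  0 & 1 & 2 &  1 &  2 & 3 \\ \hline
        \text{factor} & 1               & -1 & 0 & 1 & -1 & -1 & 0 \\
        e             & 0               &  0 &   & 1 & -1 &  1 &
    \end{array}
    \]
    The factor vanishes in exactly the two cases in which $b$ violates (D2) or
    (D1), and otherwise it equals $(-1)^{s+e}$. The multiplicities $s$ add up
    to $n-1$. So $w(\bh) = (-1)^{n-1+\dd(b)-\dd(b')}$ if $b \in \W_n(-\bk)$,
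    and $w(\bh) = 0$ if not. Insert this and the induction hypothesis
    into~\eqref{eqn:row}, and use $\binom{n-1}{2} + n - 1 = \binom{n}{2}$.
\end{proof}

\section{Extending partial graph colorings}\label{sec:color}

Let $G = (V,E)$ be a finite simple graph, $A \subseteq V$, and
$d = |V \setminus A|$. Let $c : A \to [k]$ give different colors to adjacent
vertices, as otherwise there is nothing to count. We call an acyclic
orientation of $G$ \Emph{admissible} if $c(a) < c(b)$ whenever a directed path
leads from $a \in A$ to another vertex $b \in A$.

\begin{thm}[{\cite[Thm.~1]{herzberg}}]\label{thm:col}
    There is a polynomial $\chi_{G,c}$ of degree $d$ whose value at each
    integer $m \ge k$ counts the proper colorings $V \to [m]$ that agree with
    $c$ on $A$.
\end{thm}

\begin{thm}[{\cite[Thm.~4.2 and Cor.~4.4]{JS}}]\label{thm:colrec}
    For $m \ge k$, the number $(-1)^d \chi_{G,c}(-m)$ counts the pairs of an
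    admissible orientation and a map $V \to [m]$ that agrees with $c$ on $A$
    and weakly increases along every directed edge. Moreover,
    $(-1)^d \chi_{G,c}(-1)$ counts the admissible orientations.
\end{thm}

In the presence of such a weakly increasing map, an acyclic orientation is
admissible if and only if no directed path joins two vertices of $A$ of the
same color. This is the condition used in~\cite{JS}. The case
$A = \varnothing$ is Stanley's theorem~\cite{stanley73}.

\begin{proof}[Proofs]
    For admissible $\sigma$, order $V$ by reachability and adjoin a minimum
    $\hat0$ and a maximum $\hat1$ to obtain a poset $P_\sigma$. Let
    $A' = A \cup \{\hat0,\hat1\}$. A weakly increasing integer vector
    $x = (x_0,\dots,x_{k+1})$ defines a marking $\la^x$ by
    $\hat0 \mapsto x_0$, $a \mapsto x_{c(a)}$, and $\hat1 \mapsto x_{k+1}$.
    Listing $A$ by increasing color shows that all these markings lie in one
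    chamber. By Theorem~\ref{thm:main},
    \[
        F(x) \ = \ \sum_{\sigma \text{ admissible}}
        \Omega_{P_\sigma,A'}(\la^x)
    \]
    is a polynomial.

    Let $x$ be strictly increasing. Then the flat intervals are the singletons
    of $A'$, and there are $d$ free elements. A proper coloring increases
    strictly along exactly one orientation. So $(-1)^d F(-x)$ counts the
    proper colorings of $G$ by integers strictly between $x_0$ and $x_{k+1}$
    in which each $a \in A$ gets the color $x_{c(a)}$. Therefore
    $\chi_{G,c}(m) := (-1)^d F(0,-1,\dots,-k,-m-1)$ has the values required in
    Theorem~\ref{thm:col}. Its degree is $d$, since greedy coloring gives
    $(m-|V|)^d \le \chi_{G,c}(m) \le m^d$ for large $m$.

    Renaming the colors shows that
    $(-1)^d F(-x) = \chi_{G,c}(x_{k+1} - x_0 - 1)$ for all strictly increasing
    integer vectors $x$, and hence identically. Thus
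    \[
        F(x) \ = \ (-1)^d \chi_{G,c}(x_0 - x_{k+1} - 1).
    \]
    Evaluating at $x = (1,1,2,\dots,k,m)$ and at $x = (0,\dots,0)$ gives the
    two claims of Theorem~\ref{thm:colrec}.
\end{proof}

\end{document}
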